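\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation_remark}{Notation remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\normH}[2]{\norm{#2}_{\dot H_{#1}}}
\newcommand{\normB}[1]{\norm{#1}_{\mathcal B}}
\newcommand{\HS}[1]{\norm{#1}_{\mathcal J_2}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S_0}
\newcommand{\oS}{\overline S}
\newcommand{\FN}{F_{\mathcal N}}
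\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal regularity and sharp rate in the central limit theorem for the confluent hypergeometric point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the additive functional of a dilated function $f(x/R)$ under the determinantal point process with the confluent hypergeometric kernel $K^s$, $\Re s>-1/2$. For $f\in H_2(\R)$ Gorbunov bounded its Kolmogorov--Smirnov distance to the Gaussian law by $C/\ln R$. We show that this distance is $(c+o(1))R^{-2}$, with an explicit $c=c(s,f)$, as soon as $f\in H_p(\R)$, $p>3/2$. For $1/2<p<3/2$ the distance is $O(R^{1-2p})$, and the exponent is optimal. The limit theorem itself, with convergence of Laplace transforms, holds on the whole space $\dot H_{1/2}(\R)$. For bounded square integrable functions this condition is also necessary.
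\end{abstract}

\section{Introduction}
Throughout the paper $s\in\CC$ and $\Re s>-1/2$. The confluent hypergeometric kernel is
\begin{equation}\label{eq:kernel}
K^s(x,y)=\rho(x)\rho(y)\frac{Z_s(x)\overline{Z_s(y)}-e^{i(x-y)}\overline{Z_s(x)}Z_s(y)}{2\pi i(y-x)},
\end{equation}
where
\[
\rho(x)=\abs{x}^{\Re s}e^{-\frac\pi2\Im s\sgn x},\qquad
Z_s(x)=\frac{\Gamma(1+s)}{\Gamma(1+2\Re s)}\,{}_1F_1(\bar s;1+2\Re s;ix).
\]
It is the kernel of a locally trace class orthogonal projection in $L_2(\R)$ \cite[Theorem~1.1]{G_U}. We write $\P^s$ for the associated determinantal point process \cite{S_DPP}, first obtained by Borodin and Olshanski \cite{BO}, and $\E^s$ for the expectation.

If $f$ is bounded, Borel and compactly supported, put $S_f(X)=\sum_{x\in X}f(x)$ and $\oS_f=S_f-\E^sS_f$. Then
\[
\E^s\abs{\oS_f}^2=\cE(f):=\frac12\int_{\R^2}\abs{f(x)-f(y)}^2\abs{K^s(x,y)}^2dxdy,
\]
and the map $f\mapsto\oS_f\in L_2(\P^s)$ extends by continuity in the seminorm $\cE^{1/2}$. Our subject is the law of $\oS_{f_R}$ for $f_R(x)=f(x/R)$ and large $R$.

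The Fourier transform and the Sobolev norms are normalized by
\[
\hat f(u)=\frac1{2\pi}\int_\R e^{-iux}f(x)dx,\quad
\normH{p}{f}^2=\int_\R\abs u^{2p}\abs{\hat f(u)}^2du,\quad
\norm f_{H_p}=\norm f_{L_2}+\normH pf.
\]
The space $\dot H_{1/2}(\R)$ consists of all functions, taken modulo constants, for which
\[
\normH{1/2}f^2=\frac1{4\pi^2}\int_{\R^2}\frac{\abs{f(x)-f(y)}^2}{(x-y)^2}dxdy<\infty.
\]
We check in Section \ref{sect:moments} that $\oS_f$ is defined on $L_2(\R)\cap L_\infty(\R)$ and on $\dot H_{1/2}(\R)$, and that $e^{\oS_f}$ is integrable in the latter case. So for $f\in\dot H_{1/2}(\R)$ we may define $Q(f)$, as in \cite{G}, by
\[
\E^se^{\oS_f}=e^{\sigma^2(f)/2}Q(f),\qquad \sigma^2(f)=\int_\R\abs u\hat f(u)\hat f(-u)du.
\]

Let $\cB$ be the space of functions $f(x)=\int\hat f(u)e^{iux}du$ with
$\normB f=\norm{\hat f}_{L_1}+\normH{1/2}f<\infty$.
It contains $H_p(\R)$ for every $p>1/2$. Our estimates are in terms of the quantity
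\[
\eps(f)=\norm{\omega\hat f}_{L_1}+\norm{\abs u^{1/2}\omega\hat f}_{L_2},\qquad \omega(u)=\min(\abs u,1).
\]

\begin{theorem}\label{th:Q}
There is a constant $C$, depending only on $s$, such that every complex-valued $f\in\cB$ satisfies
\[
\abs{Q(f)-1}\le L(f)e^{L(f)},\qquad L(f)=C\eps(f)^2e^{C\normB f}.
\]
\end{theorem}

Passing from $f$ to $f_R$ preserves $\normB f$ and $\sigma^2(f)$, and replaces $\omega(u)$ by $\omega(u/R)$ in $\eps(f)$. Hence $\eps(f_R)\to0$ for all $f\in\cB$. By the Cauchy--Schwarz inequality, for $R\ge2$,
\begin{equation}\label{eq:eps}
\eps(f_R)\le\begin{cases}
C_pR^{1/2-p}\normH pf,&1/2<p<3/2,\\
CR^{-1}\sqrt{\ln R}\,\norm f_{H_p},&p=3/2,\\
R^{-1}\normB{f'}\le C_pR^{-1}\norm f_{H_p},&p>3/2.
\end{cases}
\end{equation}
If no rate is required, the boundedness of $f$ can be dropped.

\begin{theorem}\label{th:opt}
\begin{enumerate}
\item For every $f\in\dot H_{1/2}(\R)$ we have $Q(f_R)\to1$ as $R\to\infty$. In particular, if $f$ is real-valued, then $\oS_{f_R}$ converges in law to the centered Gaussian variable with variance $\sigma^2(f)$.
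\item Conversely, let $f\in L_2(\R)\cap L_\infty(\R)$ be real-valued. If the laws of $\oS_{f_R}$ are tight along some sequence $R\to\infty$, then $f\in\dot H_{1/2}(\R)$.
\end{enumerate}
\end{theorem}

We turn to the speed of convergence. Let $\FN$ be the standard Gaussian distribution function, and put
\[
F_R(x)=\P^s(\oS_{f_R}\le x),\qquad d_R(f)=\sup_{x\in\R}\abs{F_R(x)-\FN(x)},\qquad
\Lambda(f)=\int_\R\abs u\hat f(u)du.
\]

\begin{theorem}\label{th:KS}
Let $f\in H_p(\R)$, $p>1/2$, be real-valued with $\sigma^2(f)=1$. The following holds as $R\to\infty$.
\begin{enumerate}
\item If $p>3/2$, then, uniformly in $x\in\R$,
\[
F_R(x)=\FN(x)+\frac{\abs s^2\Lambda(f)^2}{2R^2}\,\frac{xe^{-x^2/2}}{\sqrt{2\pi}}+o(R^{-2}).
\]
Consequently, $R^2d_R(f)\to\abs s^2\Lambda(f)^2/(2\sqrt{2\pi e})$.
\item If $p=3/2$, then $d_R(f)=O(R^{-2}\ln R)$. If $p<3/2$, then $d_R(f)=O(R^{1-2p})$.
\item For every $s$ and every $p\in(1/2,3/2)$ there is a function $f$ as above for which
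$\limsup_{R\to\infty}R^{2p-1}(\ln R)^3d_R(f)=\infty$.
\end{enumerate}
\end{theorem}

Thus for $s\ne0$ all these powers of $R$ are optimal. We do not know whether the logarithm at $p=3/2$ is needed.

\subsection{The leading term of $Q(f_R)-1$}
The first claim of Theorem \ref{th:KS} comes from the following refinement of Theorem \ref{th:Q}. It also shows that the exponent $2$ of $\eps(f)$ in Theorem \ref{th:Q} cannot be increased.

\begin{theorem}\label{th:second}
Assume that $f,f'\in\cB$, which is the case if $f\in H_p(\R)$, $p>3/2$. Then
\[
\lim_{R\to\infty}R^2\bigl(Q(f_R)-1\bigr)=-\tfrac12\abs s^2\Lambda(f)^2.
\]
\end{theorem}

\subsection{Related work}

\textbf{The confluent hypergeometric kernel}

The closest result is due to Gorbunov \cite{G}. For $f\in H_2(\R)$ he expressed $Q(f)$ through a Fredholm determinant. His estimate of this determinant gives $Q(f_R)-1=O(R^{-1/4})$ and $d_R(f)=O(1/\ln R)$. On the same class we obtain $O(R^{-2})$ for both quantities, together with the coefficient of $R^{-2}$. As in \cite{G}, we compare the process with a Wiener--Hopf problem, but we use a different diagonalization of $K^s$ and do not use the formula for $Q(f)$.

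\medskip
\textbf{The sine process and its relatives}

The measure $\P^0$ is the sine process, whose central limit theorem is due to Soshnikov \cite{S_CLT}. In this case $Q(f)$ is given by the continuous Borodin--Okounkov formula of Basor and Chen \cite{BC} and Bufetov \cite{B_E}. For $s=0$ the first claim of Theorem \ref{th:opt} is known, and a quadratic bound as in Theorem~\ref{th:Q} can be read from that formula. Gorbunov \cite{G_b} proved the limit theorem in $H_{1/2}$ for the sine-$\beta$ process, $\beta\le2$. We follow him in deducing such a statement from a dense class of functions and a uniform bound on exponential moments.

For the Kolmogorov--Smirnov distance under $\P^0$, Bufetov \cite{B_KS} obtained $O(1/\ln R)$ for Sobolev functions and $O(1/R)$ for functions holomorphic in a strip. The rate in \cite{G_b} is $O(1/\sqrt{\ln R})$ for $f\in H_1(\R)$. To our knowledge, Theorem \ref{th:KS} is therefore new for $s=0$ as well. For finite ensembles, rates were found by Johansson \cite{J} and by Berezin and Bufetov \cite{BB}. The strategy of using different bounds for the characteristic function in different ranges of its argument appears in~\cite{J}.

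\medskip
\textbf{Recurrence coefficients and Dirac operators}

Breuer and Duits \cite{BD} showed that the cumulants of polynomial statistics in a biorthogonal ensemble depend on finitely many recurrence coefficients, and computed them for constant coefficients by a commutator formula. Duits and Kozhan \cite{DK} developed this method on the unit circle. Section \ref{sect:second} is a continuous, quantitative version of their argument. The continuous analogue of the recurrence is a Krein system, or equivalently a Dirac operator; see the survey \cite{D}. The transform in Section \ref{sect:dirac} is an instance of this classical construction, with a potential that is singular at the origin. It is built from the same functions as the transform in \cite{G_U}.

\section{Outline of proof}\label{sect:outline}

\begin{notation_remark}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $s$. The symbol $\I_A$ denotes both the indicator of $A$ and multiplication by it, and $\HS\cdot$ is the Hilbert--Schmidt norm. For a constant $c$ and $f\in\cB$ we put $\eps(c+f)=\eps(f)$ and $\normB{c+f}=\abs c+\normB f$. The class
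\[
\cS=\{f:\hat f\in C_c^\infty(\R\setminus\{0\})\}
\]
is dense in $\dot H_{1/2}(\R)$, in $\cB$, and in the space with the norm $\normB f+\normB{f'}$.
\end{notation_remark}

The functions $\abs u^{1/2}$ and $\omega(u)$ are subadditive. By Young's inequality, $\cB$ is therefore a Banach algebra, and
\begin{equation}\label{eq:leibniz}
\eps(fg)\le\eps(f)\normB g+\normB f\eps(g),\qquad \eps(e^f)\le\eps(f)e^{\normB f}.
\end{equation}

The image of $\P^s$ under $x\mapsto x/(2\ell)$ is the determinantal process with the projection kernel
\[
K_\ell(x,y)=2\ell e^{-i\ell(x-y)}K^s(2\ell x,2\ell y),\qquad\ell>0.
\]
We first diagonalize all these kernels at once. For $r>0$ put
\[
\psi_1(r,x)=(2r)^{\bar s}\rho(x)Z_s(2rx)e^{-irx},\qquad\psi_2=\overline{\psi_1},
\]
and for $v=(v_1,v_2)$ define
\[
(\cU v)(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\bigl(\psi_1(r,x)v_1(r)+\psi_2(r,x)v_2(r)\bigr)dr.
\]

\begin{proposition}\label{pr:unitary}
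The transform $\cU$ extends to a unitary operator $L_2(\R_+,\CC^2)\to L_2(\R)$, and $\cU\I_{(0,\ell]}\cU^*=K_\ell$ for all $\ell>0$.
\end{proposition}

We work in $L_2(\R,\CC^2)$. For a bounded function $h$ let $M_h$ be the operator $\cU^*h\,\cU$, extended by zero to $L_2(\R_-,\CC^2)$. We shall see that $M_h$ is locally a function of a Dirac operator. We compare it with the same function of the free Dirac operator,
\[
W_h=h(D_0),\qquad D_0=-i\Sigma\partial_r,\qquad\Sigma=\diag(1,-1).
\]
The operator $W_h$ is the convolution with kernel $\diag(\hat h(r'-r),\hat h(r-r'))$. Put
\[
P=\I_{(-\infty,1/2]},\qquad P^\perp=I-P,\qquad J=[3/8,5/8].
\]
Integration of the kernel gives
\begin{equation}\label{eq:freeHS}
\HS{P^\perp W_hP}=\HS{PW_hP^\perp}=\normH{1/2}h,\qquad \Tr PW_fP^\perp W_fP=\sigma^2(f).
\end{equation}

\begin{lemma}\label{lm:compare}
Let $h\in\CC+\cB$ and $\Delta_h=M_h-W_h$. Then
\begin{enumerate}
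\item $\norm{\Delta_h\I_J}+\norm{\I_J\Delta_h}+\HS{P\Delta_hP^\perp}+\HS{P^\perp\Delta_hP}\lesssim\eps(h)$;
\item the two diagonal entries of the $2\times2$ operator matrix $\I_J\Delta_h\I_J$ are integral operators whose kernels are bounded by $C\eps(h)$.
\end{enumerate}
\end{lemma}

These bounds are linear in $\eps$. To square the error, we write the logarithmic derivative of the Laplace transform as the stationary value of a bilinear expression, and evaluate this expression at a truncated Wiener--Hopf solution. The result is the following.

\begin{lemma}\label{lm:small}
There is a constant $C_0$ with the following property. If $f\in\cS$ and the number $\delta=C_0\eps(f)e^{C_0\normB f}$ is at most $1$, then $Q(f)=e^w$ with $\abs w\le\delta^2$.
\end{lemma}

The restrictions on $f$ are removed by a priori bounds.

\begin{lemma}\label{lm:apriori}
The functional $Q$ is bounded and Lipschitz on every ball of $\dot H_{1/2}(\R)$. Moreover, $\abs{Q(f)}\le\exp(C_1e^{C_1\normB f})$ for some $C_1\ge2$ and all $f\in\cS$.
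\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:Q} and of the first claim of Theorem \ref{th:opt}]
By continuity it is enough to prove Theorem \ref{th:Q} for $f\in\cS$. Put $L=\delta^2C_1e^{C_1\normB f}$. If $\delta\le1$, Lemma \ref{lm:small} gives $\abs{Q(f)-1}\le Le^L$. If $\delta>1$, then $L\ge2$, and Lemma \ref{lm:apriori} gives $\abs{Q(f)-1}\le2e^L\le Le^L$. This proves Theorem~\ref{th:Q}.

In particular, $Q(f_R)\to1$ for $f\in\cS$. Dilations are isometries of $\dot H_{1/2}(\R)$, so the functionals $f\mapsto Q(f_R)$ are uniformly Lipschitz on balls. The convergence therefore extends to $\dot H_{1/2}(\R)$.
\end{proof}

Theorem \ref{th:Q} describes the characteristic function $\varphi_R(t)=\E^se^{it\oS_{f_R}}$ only for $\abs t\le c\ln R$, which by itself would give a logarithmic rate. Larger $t$ are covered by the next lemma.

\begin{lemma}\label{lm:tail}
Let $f\in H_p(\R)$, $1/2<p\le1$, be real-valued with $\sigma^2(f)=1$. Put $T_R=R^3$ if $p=1$, and $T_R=cR^{2p-1}$ if $p<1$, where $c=c(s,p,f)>0$ is small enough. Then for every $n$
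\[
\sup\bigl\{\abs{\varphi_R(t)}:(\ln R)^{2/3}\le\abs t\le T_R\bigr\}=O(R^{-n}).
\]
\end{lemma}

\subsection{Structure of the paper}
Section \ref{sect:dirac} relates $\cU$ to a Dirac operator and proves Proposition \ref{pr:unitary}. Lemmata \ref{lm:apriori}, \ref{lm:compare} and~\ref{lm:small} are proved in Sections \ref{sect:moments}, \ref{sect:compare} and \ref{sect:remainder} respectively, and Theorem \ref{th:second} in Section \ref{sect:second}. Section \ref{sect:tail} contains the proofs of Lemma \ref{lm:tail} and of the second claim of Theorem \ref{th:opt}. Theorem~\ref{th:KS} is deduced in Section \ref{sect:KS}. The appendix lists the facts on trace ideals that we use.

\section{The transform $\cU$ and the Dirac operator}\label{sect:dirac}

\subsection{Proof of Proposition \ref{pr:unitary}}
Put $\theta(x)=\abs x^{i\Im s}e^{\frac{i\pi}2\Re s\sgn x}$ and $m(x)=1+\abs x^{\Re s}\I_{[-1,1]}(x)$. The asymptotic expansion of ${}_1F_1$ \cite[13.5.1]{AS} gives $\rho(x)Z_s(x)=\theta(x)(1+O(1/\abs x))$ as $\abs x\to\infty$. Therefore
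\begin{equation}\label{eq:asymp}
\psi_1(r,x)=\theta(x)e^{-irx}\bigl(1+\zeta(2rx)\bigr),\qquad\abs{\zeta(x)}\lesssim\frac{m(x)}{1+\abs x}.
\end{equation}
Note that $\abs\theta=1$ and $\zeta\in L_2(\R)$.

The identities \cite[13.1.27, 13.4.10]{AS}
\[
{}_1F_1(a;b;z)=e^z{}_1F_1(b-a;b;-z),\qquad z\partial_z\,{}_1F_1(a;b;z)=a\bigl({}_1F_1(a+1;b;z)-{}_1F_1(a;b;z)\bigr)
\]
imply that $xZ_s'(x)=\bar s\bigl(\gamma e^{ix}\overline{Z_s(x)}-Z_s(x)\bigr)$, where $\gamma=\Gamma(1+s)/\Gamma(1+\bar s)$. Equivalently,
\begin{equation}\label{eq:ode}
\partial_r\psi_1=-ix\psi_1+q\psi_2,\qquad\partial_r\psi_2=ix\psi_2+\bar q\psi_1,\qquad q(r)=\frac{\bar s\gamma(2r)^{-2i\Im s}}r.
\end{equation}
Put $k_j=\psi_j(r,x)\overline{\psi_j(r,y)}$ for $x,y\ne0$. By \eqref{eq:ode} we have $\partial_r(k_1-k_2)=i(y-x)(k_1+k_2)$. Also $k_1-k_2=O(r^{1+2\Re s})$ as $r\to0$. Integrating in $r$ and comparing with \eqref{eq:kernel}, we obtain the Christoffel--Darboux formula
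\begin{equation}\label{eq:CD}
\frac1{2\pi}\int_0^\ell\sum_{j=1,2}\psi_j(r,x)\overline{\psi_j(r,y)}dr
=\frac{\psi_1(\ell,x)\overline{\psi_1(\ell,y)}-\psi_2(\ell,x)\overline{\psi_2(\ell,y)}}{2\pi i(y-x)}=K_\ell(x,y).
\end{equation}

Let $\Pi_+$ be the projection onto positive frequencies. Its kernel is $1/(2\pi i(y-x-i0))$. For $g\in C_c^\infty(\R\setminus\{0\})$, formula \eqref{eq:CD} gives
\[
\norm{\I_{(0,\ell]}\cU^*g}^2=\langle K_\ell g,g\rangle
=\norm{\Pi_+\overline{\psi_1(\ell,\cdot)}g}^2-\norm{\Pi_+\overline{\psi_2(\ell,\cdot)}g}^2.
\]
By \eqref{eq:asymp}, the right-hand side is $\norm{\Pi_+e^{i\ell x}\bar\theta g}^2-\norm{\Pi_+e^{-i\ell x}\theta g}^2+o(1)$, which tends to $\norm g^2$ as $\ell\to\infty$. Hence $\cU^*$ extends to an isometry, and $\cU\I_{(0,\ell]}\cU^*=K_\ell$.

It remains to show that the projection $\Pi=\cU^*\cU$ is the identity. The operator $\Pi\I_{(0,\ell]}\Pi=\cU^*K_\ell\,\cU$ is a projection, so $\Pi$ commutes with every $\I_{(0,\ell]}$. Thus $\Pi$ is multiplication by a function $\Pi(r)$ whose values are orthogonal projections in $\CC^2$. Take a compact interval in $(0,\infty)$, and restrict $\cU$ to functions on it with only the $j$-th component nonzero. By \eqref{eq:asymp}, this restriction is an isometry plus a Hilbert--Schmidt operator. So multiplication by $\Pi_{jj}(r)-1$ is compact on this interval, and hence is zero. Therefore $\Pi(r)$ has trace $2$ almost everywhere, and $\Pi=I$. \qed

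\subsection{Finite speed of propagation}
By a \emph{potential} we mean a bounded measurable function $V$ on $\R$ whose values are Hermitian $2\times2$ matrices with zero diagonal. The operator $D_V=D_0+V$ is self-adjoint on the domain $H_1(\R,\CC^2)$. Its unitary group is the sum of the Dyson series $e^{iuD_V}=\sum_{k\ge0}E_k(u)$, where
\[
(E_0(u)v)(r)=(v_1(r+u),v_2(r-u)),\qquad E_{k+1}(u)=i\int_0^uE_0(u-w)VE_k(w)dw.
\]

\begin{lemma}\label{lm:dyson}
For $k\ge1$ the operator $E_k(u)$ has a kernel supported in $\{\abs{r-r'}\le\abs u\}$, with entries bounded by $\norm V_{L_\infty}^k\abs u^{k-1}/(k-1)!$. This kernel is a diagonal matrix for even $k$ and has zero diagonal for odd $k$.
\end{lemma}
\begin{proof}
We have $(E_1(u)v)_1(r)=i\int_0^uV_{12}(r+u-w)v_2(r+u-2w)dw$, and a symmetric formula holds for the second component. The substitution $r'=r+u-2w$ settles the case $k=1$. The rest follows by induction.
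\end{proof}

Put $e_u(x)=e^{iux}$ and, for $r>0$,
\[
V_s(r)=\begin{pmatrix}0&i\overline{q(r)}\\-iq(r)&0\end{pmatrix}.
\]
Then $V_s(r)^2=\abs s^2r^{-2}I$ and $\norm{V_s'(r)}\lesssim r^{-2}$.

\begin{lemma}\label{lm:local}
Let a potential $V$ coincide with $V_s$ on $(a,b)$, where $0<a<b\le\infty$. If $v\in L_2(\R,\CC^2)$ vanishes outside $(a+\abs u,b-\abs u)$, then $M_{e_u}v=e^{iuD_V}v$.
\end{lemma}
\begin{proof}
We may assume that $v$ is smooth and compactly supported in this interval. For $\abs w\le\abs u$ the function $v_w=e^{iwD_V}v$ lies in $H_1$, and by Lemma \ref{lm:dyson} its support stays in a compact subset of $(a,b)$. Integration by parts and \eqref{eq:ode} give $(\cU D_Vv_w)(x)=x(\cU v_w)(x)$. Hence $\partial_w(\cU v_w)(x)=ix(\cU v_w)(x)$ for each $x\ne0$, and $\cU v_u=e_u\,\cU v$.
\end{proof}

\section{Fredholm determinants and exponential moments}\label{sect:moments}

\subsection{Basic formulae}
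By \eqref{eq:asymp} and \eqref{eq:CD} we have $\abs{K^s(x,y)}\lesssim m(x)m(y)/\abs{x-y}$ and
$K^s(x,x)\lesssim\int_0^1m(rx)^2dr\lesssim m(x)^2$. Since $\abs{K^s(x,y)}^2\le K^s(x,x)K^s(y,y)$, it follows that
\begin{equation}\label{eq:Kbound}
\abs{K^s(x,y)}\lesssim\frac{m(x)m(y)}{1+\abs{x-y}}.
\end{equation}
The reproducing property gives $\HS{gK^s}^2=\int\abs{g(x)}^2K^s(x,x)dx$, which is finite for $g\in L_2\cap L_\infty$. For $g,h\in\CC+(L_2\cap L_\infty)$ it also gives
\begin{equation}\label{eq:cov}
\Tr K^sg(I-K^s)hK^s=\frac12\int_{\R^2}(g(x)-g(y))(h(x)-h(y))\abs{K^s(x,y)}^2dxdy.
\end{equation}
In particular, $\cE(f)\le\HS{fK^s}^2$. So for $f\in L_2\cap L_\infty$ the functional $\oS_f$ is defined, as the limit along the truncations $f\I_{[-n,n]}$.

For $f\in L_1\cap L_\infty$ we have
\begin{equation}\label{eq:det}
\E^se^{\oS_f}=e^{-\Tr K^sfK^s}\det(K^se^fK^s),
\end{equation}
where the determinant is taken on the range of $K^s$. For compactly supported $f$ this is the defining property of $\P^s$. The general case follows by truncation, because $\norm{K^sgK^s}_{\mathcal J_1}\le\int\abs{g(x)}K^s(x,x)dx$. Indeed, monotone convergence shows that $e^{S_{\abs f}}$ is integrable, and then dominated convergence applies.

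For a bounded operator $G$ with $[P,G]\in\mathcal J_2$ define
\begin{equation}\label{eq:Phi}
\Phi(G,z)=\Tr\bigl(P^\perp GP\,(Pe^{zG}P)^{-1}\,Pe^{zG}P^\perp\bigr),
\end{equation}
provided that $A(z)=Pe^{zG}P$ is invertible on the range of $P$. Since $A'(z)=A(z)PGP+Pe^{zG}P^\perp GP$, we have
\begin{equation}\label{eq:Phi2}
\Phi(G,z)=\Tr\bigl(A(z)^{-1}A'(z)-PGP\bigr).
\end{equation}
Let $f\in\cS$. By \eqref{eq:det}, \eqref{eq:Phi2} and Proposition \ref{pr:unitary}, wherever $\Phi(M_f,z)$ is defined, we have $\E^se^{z\oS_f}\ne0$ and
\begin{equation}\label{eq:logder}
\frac d{dz}\ln\E^se^{z\oS_f}=\Phi(M_f,z).
\end{equation}

\subsection{Proof of Lemma \ref{lm:apriori}}
We need a weighted form of a classical Sobolev embedding, with control of the constants.

\begin{lemma}\label{lm:embed}
For $f\in\dot H_{1/2}(\R)$ and real $n\ge2$,
\[
\int_{\R^2}\abs{f(x)-f(y)}^n\abs{K^s(x,y)}^2dxdy\le\bigl(C\sqrt n\,\normH{1/2}f\bigr)^n,
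\]
where $C$ depends only on $s$.
\end{lemma}
\begin{proof}
By Fatou's lemma and homogeneity we may take $f\in\cS$ with $\normH{1/2}f=1$. Put
\[
\frac1\kappa=\frac12-\frac1n,\qquad w(v)=\min\bigl(\abs v^{1/2},\abs v^{-1/(2n)}\bigr),\qquad
g(y)^2=\int_\R\abs uw(uy)^2\abs{\hat f(u)}^2du.
\]
Then $g\le1$ and $\int g(y)^2\abs y^{-1}dy=2+2n$. The function $\abs{e^{iv}-1}/(\abs v^{1/2}w(v))$ is at most $1$ for $\abs v\le1$ and at most $2\abs v^{-1/\kappa-1/(2n)}$ otherwise. So its $L_\kappa$-norm is at most $2\sqrt{3n}$. The Hausdorff--Young and H\"older inequalities give
\[
\norm{f(\cdot+y)-f}_{L_n}\lesssim\norm{(e^{iuy}-1)\hat f}_{L_{n/(n-1)}}\lesssim\sqrt n\,\abs y^{1/n}g(y).
\]
Raise this to the power $n$ and integrate against $y^{-2}dy$. We obtain
\begin{equation}\label{eq:embed}
\int_{\R^2}\abs{f(x)-f(y)}^nd\nu\le(C\sqrt n)^n,\qquad d\nu=\frac{dxdy}{(1+\abs{x-y})^2}.
\end{equation}
The function $m(x)^2m(y)^2-1$ vanishes unless $\min(\abs x,\abs y)\le1$. Since $2\Re s>-1$, it belongs to $L_a(\nu)$ for some $a>1$. The claim follows from \eqref{eq:Kbound}, H\"older's inequality, and \eqref{eq:embed} with the exponents $n$ and $na/(a-1)$.
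\end{proof}

For $n=2$ we get $\cE(f)\lesssim\normH{1/2}f^2$. As $C_c^\infty(\R)$ is dense in $\dot H_{1/2}(\R)$, the functional $\oS_f$ is defined on this space.

Let $f\in\cS$ be real-valued, and consider the positive operators $A_\pm=K^se^{\pm f}K^s$ on the range of $K^s$. By Jensen's inequality $\E^se^{-\oS_f}\ge1$, so \eqref{eq:det} gives
\[
\E^se^{\oS_f}\le\det(A_+A_-)=\det\bigl(A_+^{1/2}A_-A_+^{1/2}\bigr)\le\exp\Tr(A_+A_--K^s).
\]
Here $A_+A_--K^s=-K^se^f(I-K^s)e^{-f}K^s$. By \eqref{eq:cov},
\begin{equation}\label{eq:cosh}
\ln\E^se^{\oS_f}\le\int_{\R^2}\bigl(\cosh(f(x)-f(y))-1\bigr)\abs{K^s(x,y)}^2dxdy.
\end{equation}
The right-hand side is at most $e^{2\norm f_{L_\infty}}\cE(f)$. For complex $f$ we have
$\abs{Q(f)}\le\exp(\normH{1/2}f^2/2)\,\E^se^{\oS_{\Re f}}$, and the second claim of Lemma \ref{lm:apriori} follows.

Next, expand the hyperbolic cosine in \eqref{eq:cosh} and use Lemma \ref{lm:embed} with the inequality $(2k)!\ge k!\,k^k$. This gives
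\begin{equation}\label{eq:expmom}
\ln\E^se^{\oS_f}\le\exp\bigl(C\normH{1/2}f^2\bigr)-1.
\end{equation}
By Fatou's lemma, \eqref{eq:expmom} holds for all real-valued $f\in\dot H_{1/2}(\R)$. Finally, for complex $f,g$,
\[
\E^s\abs{e^{\oS_f}-e^{\oS_g}}\le\cE(f-g)^{1/2}\norm{e^{\oS_{\Re f}}+e^{\oS_{\Re g}}}_{L_2(\P^s)}.
\]
Together with \eqref{eq:expmom}, this proves the first claim. \qed

\section{Proof of Lemma \ref{lm:compare}}\label{sect:compare}
Since $\Delta_h^*=\Delta_{\bar h}$, in the first claim it suffices to bound $\Delta_h\I_J$ and $P\Delta_hP^\perp$. Constants contribute nothing, because $\Delta_1=-\I_{\R_-}$. By linearity we may treat low and high frequencies separately.

\medskip
\textbf{Low frequencies}

Let $\hat h$ be supported in $\{\abs u\le1/16\}$, and take $V=V_s\I_{(1/4,\infty)}$. By Lemma \ref{lm:local},
\[
\Delta_h\I_{[3/8,\infty)}=\int\hat h(u)\bigl(e^{iuD_V}-e^{iuD_0}\bigr)\I_{[3/8,\infty)}du.
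\]
By Lemma \ref{lm:dyson}, the kernel of $e^{iuD_V}-e^{iuD_0}$ is bounded by a constant and is supported in $\{\abs{r-r'}\le\abs u\}$. Hence the norm of this operator is $O(\abs u)$, and so is the Hilbert--Schmidt norm of its block between $P$ and $P^\perp$. The diagonal entries of the kernel involve only the terms with $k\ge2$, so they are $O(\abs u)$ pointwise. Both claims follow, since $\int\abs u\abs{\hat h(u)}du\le\eps(h)$.

\medskip
\textbf{High frequencies}

Let $\hat h$ be supported in $\{\abs u\ge1/16\}$. Then
\begin{equation}\label{eq:high}
\norm{\hat h}_{L_1}+\norm h_{L_2}+\normH{1/2}h\lesssim\eps(h).
\end{equation}
We have $\norm{\Delta_h}\le2\norm{\hat h}_{L_1}$. Proposition \ref{pr:unitary} and Lemma \ref{lm:embed} give $\HS{[P,M_h]}^2=2\cE(h)\lesssim\normH{1/2}h^2$. Together with \eqref{eq:freeHS}, this proves the first claim. By \eqref{eq:asymp}, the first diagonal entry of $\I_J\Delta_h\I_J$ has the kernel
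\[
\frac1{2\pi}\int_\R h(x)e^{i(r-r')x}\Bigl(\overline{\zeta(2rx)}+\zeta(2r'x)+\overline{\zeta(2rx)}\zeta(2r'x)\Bigr)dx.
\]
For $r,r'\in J$ its modulus is at most $C(\norm h_{L_2}\norm\zeta_{L_2}+\norm h_{L_\infty}\norm\zeta_{L_2}^2)\lesssim\eps(h)$. The second diagonal entry is estimated in the same way. \qed

\section{Estimate of the remainder $Q(f)$}\label{sect:remainder}

\subsection{The exactly Gaussian case}
The following is the standard algebraic mechanism behind the strong Szeg\H o theorem; compare \cite{E,BD}.

\begin{lemma}\label{lm:gauss}
Let $G=B_1+B_2$, where $B_1,B_2$ are commuting bounded operators with $PB_1P^\perp=0$ and $P^\perp B_2P=0$. Assume that $[P,G]\in\mathcal J_2$, and put $\tau=\Tr PGP^\perp GP$. Then $A(z)=Pe^{zG}P$ is invertible on the range of $P$ for all $z\in\CC$, and
\[
A(z)^{-1}=e^{-zB_2}Pe^{-zB_1},\qquad\Phi(G,z)=z\tau,\qquad\det\bigl(A(-z)A(z)\bigr)=e^{z^2\tau}.
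\]
\end{lemma}
\begin{proof}
Put $b_j=PB_jP$. Triangularity gives $A(z)=e^{zb_1}e^{zb_2}$ on the range of $P$, and hence the first formula. Commutativity gives $[b_1,b_2]=PB_2P^\perp B_1P=PGP^\perp GP$, which is of trace class. Next,
\[
A(z)^{-1}A'(z)-PGP=e^{-zb_2}b_1e^{zb_2}-b_1=\int_0^ze^{-wb_2}[b_1,b_2]e^{wb_2}dw.
\]
By \eqref{eq:Phi2}, taking the trace yields the second formula. The third is Pincus' formula \eqref{eq:pincus}.
\end{proof}

The lemma applies to $G=W_f$, $f\in\cB$, with $\tau=\sigma^2(f)$. Here $B_1$ and $B_2$ are obtained by restricting the kernel of $W_f$ to $r>r'$ and to $r<r'$. Each of them is a diagonal matrix of convolutions, whose symbols are the positive and negative frequency parts of $f$.

\subsection{Proof of Lemma \ref{lm:small}}
Fix $f\in\cS$ and $z\in[0,1]$, and write $h=e^{zf}$, $\eps=\eps(f)$. In this proof $C_f$ denotes various quantities of the form $Ce^{C\normB f}$. By \eqref{eq:logder}, it suffices to show that if $C_f\eps\le1$ for a suitable $C_f$, then $\Phi(M_f,z)$ is defined and
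\begin{equation}\label{eq:goal}
\abs{\Phi(M_f,z)-z\sigma^2(f)}\le C_f\eps^2.
\end{equation}

Put $P_+=\I_{(0,1/2]}$ and
\begin{align*}
A&=PM_hP,&a&=PM_hP^\perp,&b&=P^\perp M_fP,\\
A_0&=PW_hP,&a_0&=PW_hP^\perp,&b_0&=P^\perp W_fP.
\end{align*}
We regard $A$ as an operator on the range of $P_+$, and $A_0$ as an operator on the range of $P$. Then $\Phi(M_f,z)=\Tr bA^{-1}a$, while $\Tr b_0A_0^{-1}a_0=z\sigma^2(f)$ by Lemma \ref{lm:gauss}. We use the identity
\begin{equation}\label{eq:var}
bA^{-1}a=bX+Ya-YAX+(b-YA)A^{-1}(a-AX),
\end{equation}
valid for arbitrary $X,Y$. It is familiar from variational principles of Schwinger type.

\medskip
\textbf{Choice of $X$ and $Y$}

Let $T_j=e^{zB_j}$. By Lemma \ref{lm:gauss},
\[
X_0:=A_0^{-1}a_0=T_2^{-1}PT_2P^\perp,\qquad Y_0:=b_0A_0^{-1}=P^\perp(W_fT_2^{-1})PT_1^{-1}.
\]
The four operators $T_2^{-1}$, $T_2$, $W_fT_2^{-1}$, $T_1^{-1}$ are diagonal matrices of convolutions. By \eqref{eq:leibniz}, each of their symbols $g$ satisfies $\normB g\le C_f$ and $\eps(g)\le C_f\eps$, and so does $h$. Define $X$ and $Y$ by the formulae for $X_0$ and $Y_0$, with each of the four convolution kernels restricted to $\abs{r-r'}\le1/16$.

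The restriction preserves triangularity. Hence $X=PXP^\perp$ and $Y=P^\perp YP$, and the kernels of $X$ and $Y$ are diagonal matrices supported in $J\times J$. By \eqref{eq:high} and \eqref{eq:freeHS}, each discarded part has norm at most $C_f\eps$, and its blocks between $P$ and $P^\perp$ have Hilbert--Schmidt norm at most $C_f\eps$. Therefore
\begin{equation}\label{eq:XY}
\HS{X-X_0}+\HS{Y-Y_0}\le C_f\eps.
\end{equation}

Write $\abs\cdot_1$ for the $L_1(\R^2)$-norm of a kernel. For a restricted convolution with symbol $g$, a block between $P$ and $P^\perp$ has $\abs\cdot_1$-norm at most $\int_{\abs u\le1/16}\abs u\abs{\hat g(u)}du\le\eps(g)$. Composition with $P$ or $P^\perp$ does not increase this norm. Composition with a convolution by a finite measure multiplies it by at most the total variation. Thus
\begin{equation}\label{eq:L1}
\abs X_1+\abs Y_1+\abs{XY}_1\le C_f\eps.
\end{equation}

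\medskip
\textbf{The residuals and the invertibility of $A$}

We have
\begin{align*}
a-AX&=P\Delta_hP^\perp+A_0(X_0-X)-P\Delta_h\I_JX,\\
b-YA&=P^\perp\Delta_fP+(Y_0-Y)A_0-Y\I_J\Delta_hP.
\end{align*}
Since $\HS X+\HS Y\le C_f$, the first claim of Lemma \ref{lm:compare} and \eqref{eq:XY} give
\begin{equation}\label{eq:res}
\HS{a-AX}+\HS{b-YA}\le C_f\eps.
\end{equation}
From $M_hM_{1/h}=\I_{\R_+}$ we obtain
\[
A(P_++X)M_{1/h}P_+=P_+-(a-AX)M_{1/h}P_+.
\]
Under our smallness assumption the last term has norm at most $1/2$. So $A$ has a right inverse of norm at most $C_f$. As $A-P_+$ is compact, $A$ is invertible and $\norm{A^{-1}}\le C_f$.

\medskip
\textbf{Comparison of the traces}

Apply \eqref{eq:var} to $(A,a,b)$ and to $(A_0,a_0,b_0)$, with the same $X$ and $Y$. The last term has trace norm at most $C_f\eps^2$, by \eqref{eq:res} in the first case and by \eqref{eq:XY} in the second. Subtracting the traces, we get
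\[
\Phi(M_f,z)-z\sigma^2(f)=\Tr(P^\perp\Delta_fPX)+\Tr(YP\Delta_hP^\perp)-\Tr(Y\Delta_hX)+O(C_f\eps^2).
\]
Since $X$ and $Y$ are diagonal and supported in $J\times J$, these three traces involve only the diagonal entries of $\I_J\Delta_f\I_J$ and $\I_J\Delta_h\I_J$. By \eqref{eq:trHS}, they are the integrals of the kernels of these entries against the kernels of $X$, $Y$ and $XY$. The second claim of Lemma \ref{lm:compare} and \eqref{eq:L1} bound each of them by $C_f\eps^2$. This proves \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{th:second}}\label{sect:second}
By Theorem \ref{th:Q} and the bound $\eps(f_R)\le\normB{f'}/R$, the functionals $f\mapsto R^2(Q(f_R)-1)$, $R\ge1$, are uniformly bounded on balls of the norm $\normB f+\normB{f'}$. They are entire on every complex line, so by Cauchy's estimate they are uniformly Lipschitz on balls. The functional $\Lambda$ is continuous in the same norm. We may thus assume that $f\in\cS$, with $\hat f$ supported in $[-N,N]$.

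In this section we put $\ell=R/2$ and take $P=\I_{(-\infty,\ell]}$ in the definition \eqref{eq:Phi}. The derivation of \eqref{eq:logder}, applied to the kernel $K_\ell$, gives for small $z$
\[
\frac d{dz}\ln\E^se^{z\oS_{f_R}}=\Phi(M_f,z).
\]
Write $\Phi(G,z)=\sum_{n\ge2}c_n(G)z^{n-1}$. The entire functions $z\mapsto R^2(Q(zf_R)-1)$ are locally uniformly bounded, so it is enough to find the limits of their Taylor coefficients. The theorem will therefore follow from
\begin{equation}\label{eq:cumulants}
c_2(M_f)=\sigma^2(f)-\frac{\abs s^2\Lambda(f)^2}{R^2}+O(R^{-3}),\qquad c_n(M_f)=O(R^{-3})\quad\text{for each }n\ge3.
\end{equation}

\medskip
\textbf{Freezing the potential}

Fix $n$. Expanding \eqref{eq:Phi}, we see that $c_n(G)$ is a finite linear combination of traces
\[
\Tr\bigl(P^\perp GP_1GP_2\cdots P_{n-1}GP^\perp\bigr),\qquad P_1=P,\quad P_j\in\{P,P^\perp\}.
\]
Each product contains both $P^\perp GP$ and $PGP^\perp$. So $c_n$ is a continuous polynomial with respect to the norm $\norm G+\HS{[P,G]}$.

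Let $\ell$ be large. Let $V^\ell(r)$ equal $V_s(r)$ for $\abs{r-\ell}<(n+2)N$ and $V_s(\ell)$ elsewhere. Let $G$ be either $M_f$ or $f(D_{V^\ell})$. By Lemmata \ref{lm:dyson} and \ref{lm:local}, we have $P^\perp GP=\I_{[\ell,\ell+N]}GP$. We may thus replace the outer projections $P^\perp$ in each trace by $\I_{[\ell,\ell+N]}$. By the same lemmata, the two choices of $G$ agree on functions supported within distance $nN$ of $\ell$, and enlarge their support by at most $N$. Hence $c_n(M_f)=c_n(f(D_{V^\ell}))$.

By Lemma \ref{lm:dyson}, the operator $f(D_V)=\int\hat f(u)e^{iuD_V}du$ is a power series in $V\in L_\infty$ that converges in the above norm. So $V\mapsto c_n(f(D_V))$ is real analytic, with bounds independent of $\ell$ by translation invariance. This function is even, since $\Sigma D_V\Sigma=D_{-V}$ and $\Sigma$ commutes with $P$. Its derivative at a small $V$ is therefore $O(\norm V_{L_\infty})$. Both $V^\ell$ and the constant potential $V_s(\ell)$ are $O(R^{-1})$, and their difference is $O(R^{-2})$. We conclude that
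\begin{equation}\label{eq:freeze}
c_n(M_f)=c_n\bigl(f(D_{V_s(\ell)})\bigr)+O(R^{-3}).
\end{equation}

\medskip
\textbf{Constant potential}

Let $V=V_s(\ell)$ and $\mu=4\abs s^2/R^2$. The operator $D_V$ is the Fourier multiplier with symbol $\xi\Sigma+V$, whose square is $(\xi^2+\mu)I$. Write the entire function $f$ as $f(x)=\alpha(x^2)+x\beta(x^2)$. The symbol of $f(D_V)$ is then
\[
a_\mu(\xi)+b_\mu(\xi)(\xi\Sigma+V),\qquad a_\mu(\xi)=\alpha(\xi^2+\mu),\quad b_\mu(\xi)=\beta(\xi^2+\mu).
\]
Here $a_\mu,b_\mu$ are even Schwartz functions that depend smoothly on $\mu\ge0$. Let $a^\pm_\mu,b^\pm_\mu$ be their positive and negative frequency parts. The Fourier transform of $\xi b_\mu^\pm$ is a finite measure on the corresponding closed half-line. So the multipliers $a_\mu^\pm+b_\mu^\pm(\xi\Sigma+V)$ are bounded, commute with each other, and are triangular as required in Lemma \ref{lm:gauss}. That lemma gives $c_n(f(D_V))=0$ for $n\ge3$. The matrices $I,\Sigma,V$ are orthogonal with respect to the trace form, so
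\[
c_2(f(D_V))=\sigma^2(a_\mu)+\sigma^2(\xi b_\mu)+\mu\sigma^2(b_\mu).
\]

Put $a=a_0$ and $b=b_0$, so that $a$ and $\xi b$ are the even and odd parts of $f$. At $\mu=0$ the last expression equals $\sigma^2(f)$. With the notation $\sigma(g,h)=\int\abs u\hat g(u)\hat h(-u)du$, its derivative at $\mu=0$ is
\[
\sigma(a,a'/\xi)+\sigma(\xi b,b')+\sigma(b,b).
\]
The last two terms cancel, because $\sigma(\xi b,b')=\int u\abs u\,(\hat b)'\,\hat b\,du=-\int\abs u\,\hat b^2du$. The function $g=a'/\xi$ is even and satisfies $(\hat g)'=u\hat a$. Hence $\hat g(0)=-\int_0^\infty u\hat a\,du=-\Lambda(f)/2$, and
\[
\sigma(a,g)=2\int_0^\infty(\hat g)'\,\hat g\,du=-\hat g(0)^2=-\tfrac14\Lambda(f)^2.
\]
Thus $c_2(f(D_V))=\sigma^2(f)-\mu\Lambda(f)^2/4+O(\mu^2)$. Together with \eqref{eq:freeze}, this proves \eqref{eq:cumulants}. \qed

\section{The characteristic function at large arguments}\label{sect:tail}
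Let $f\in L_2\cap L_\infty$ be real-valued, and let $t\in\R$. Put $h=e^{itf_R}$ and $H=P^\perp M_hP$. Then
\begin{equation}\label{eq:modulus}
\abs{\varphi_R(t)}^2=\det(I-H^*H)\le\exp\bigl(-\HS H^2\bigr).
\end{equation}
Indeed, for $f\in L_1\cap L_\infty$ the equality follows from \eqref{eq:det}, Proposition \ref{pr:unitary} and the identity
\[
K^s\bar hK^shK^s=K^s-K^s\bar h(I-K^s)hK^s.
\]
Both sides converge along the truncations of $f$, which gives the general case. By \eqref{eq:cov},
\begin{equation}\label{eq:HSnorm}
\HS H^2=\frac12\int_{\R^2}\abs{e^{itf(x)}-e^{itf(y)}}^2\abs{K_{R/2}(x,y)}^2dxdy.
\end{equation}

\subsection{Proof of Lemma \ref{lm:tail}}
In this proof constants may depend on $f$ and $p$, and $R$ is large. For $p\le1$ we have $\normH p{e^{itf}}\le\abs t\normH pf$. This follows from the expression of the seminorm through differences if $p<1$, and through the derivative if $p=1$. Put $H_0=P^\perp W_hP$. By \eqref{eq:freeHS}, Lemma \ref{lm:compare} and \eqref{eq:eps},
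\begin{equation}\label{eq:HH0}
\HS{H_0}\le\abs t,\qquad\HS{H-H_0}\le C\abs tR^{1/2-p}.
\end{equation}
Let $\lambda_j=1-s_j(H_0)^2$, where the singular values $s_j$ are in decreasing order. With $A_0=PW_hP$ we have $P-H_0^*H_0=A_0^*A_0$. Lemma \ref{lm:gauss} with $G=W_f$ and $z=it$ computes the determinant of this operator and bounds its inverse. It gives
\begin{equation}\label{eq:lambda}
\prod_j\lambda_j=e^{-t^2},\qquad\lambda_j\ge e^{-\kappa\abs t},\quad\text{where }\kappa=4\norm{\hat f}_{L_1}.
\end{equation}
Put $\nu=(2p-1)/10$.

\medskip
\textbf{The range $(\ln R)^{2/3}\le\abs t\le R^\nu$}

Let $\delta_j=\abs{s_j(H)^2-s_j(H_0)^2}$. By \eqref{eq:mirsky} and \eqref{eq:HH0},
\[
\sum_j\delta_j\le\HS{H-H_0}\bigl(\HS H+\HS{H_0}\bigr)\le Ct^2R^{-5\nu}\le R^{-2\nu}.
\]
In the product $\abs{\varphi_R(t)}^2=\prod_j(1-s_j(H)^2)$, the $j$-th factor lies between $0$ and $\min(1,\lambda_j+\delta_j)$. Fix an integer $k$. If $\lambda_k\le R^{-\nu}$, we keep the first $k$ factors and get $\abs{\varphi_R(t)}^2\le(2R^{-\nu})^k$. Otherwise we drop them, and \eqref{eq:lambda} gives
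\[
\abs{\varphi_R(t)}^2\le\prod_{j>k}\lambda_j(1+R^\nu\delta_j)\le e^{-t^2+k\kappa\abs t+1}\le e^{-\frac12(\ln R)^{4/3}}.
\]
Since $k$ is arbitrary, the claim holds in this range.

\medskip
\textbf{The range $R^\nu\le\abs t\le cR^{2p-1}$}

For $\lambda\in(0,1]$ we have $-\ln\lambda\le(1-\lambda)(1-\ln\lambda)$. Summing over $\lambda_j$ and using \eqref{eq:lambda}, we find that $t^2\le(1+\kappa\abs t)\HS{H_0}^2$. Hence $\HS{H_0}^2\ge\abs t/(1+\kappa)$. By \eqref{eq:HH0} we also have $\HS{H-H_0}^2\le C^2c\abs t$. If $c$ is small, then $\HS H^2\ge\abs t/(4+4\kappa)$, and \eqref{eq:modulus} gives the claim.

\medskip
\textbf{The range $\abs t\ge cR$ for $p=1$}

Now $f$ is locally absolutely continuous and not constant, so $f'\ne0$ on a set of positive measure. For rational $\alpha>0$ and integer $k\ge1$, consider the closed set of points $x$ such that
\begin{equation}\label{eq:bilip}
\alpha\abs{x-y}\le\abs{f(x)-f(y)}\le2\alpha\abs{x-y}
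\end{equation}
whenever $\abs{x-y}<1/k$. These countably many sets cover $\{f'\ne0\}$. Hence there are $\alpha>0$ and a compact set $E\subset\R\setminus\{0\}$ of measure $\abs E>0$ such that \eqref{eq:bilip} holds for all $x,y\in E$.

The set $\Omega_R=\{(x,y)\in E^2:\abs{x-y}\le1/R\}$ has measure $(2\abs E+o(1))/R$. By \eqref{eq:CD} and \eqref{eq:asymp}, uniformly on $\Omega_R$,
\[
K_{R/2}(x,y)=\frac1\pi\int_0^{R/2}\cos(r(x-y))dr+o(R)\ge\frac R{10}.
\]
Let $\eta\in(0,1)$. Call a pair in $\Omega_R$ resonant if $t(f(x)-f(y))$ is within distance $\eta$ of $2\pi\mathbb Z$. Fix $x\in E$. By \eqref{eq:bilip}, at most $2+\alpha\abs t/R$ points of $2\pi\mathbb Z$ can occur, and each of them corresponds to a set of $y$ of diameter at most $2\eta/(\alpha\abs t)$. So the resonant pairs have measure at most
\[
\abs E\eta\Bigl(\frac4{\alpha\abs t}+\frac2R\Bigr)\le\frac{\abs E\eta}R\Bigl(\frac4{\alpha c}+2\Bigr).
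\]
Choose $\eta$, independently of $t$ and $R$, so that this is at most $\abs E/(2R)$. The other pairs in $\Omega_R$ then have measure at least $\abs E/R$, and they satisfy $\abs{e^{itf(x)}-e^{itf(y)}}\ge\eta/2$. By \eqref{eq:HSnorm} we get $\HS H^2\ge\eta^2\abs ER/800$ for all $\abs t\ge cR$. An application of \eqref{eq:modulus} completes the proof. \qed

\subsection{Proof of the second claim of Theorem \ref{th:opt}}
By tightness there is $t>0$ such that $t\norm f_{L_\infty}\le1$ and $\abs{\varphi_R(t)}\ge1/2$ along the given sequence. By \eqref{eq:modulus}, the integral \eqref{eq:HSnorm} stays bounded along it. Formulae \eqref{eq:CD} and \eqref{eq:asymp} give
\[
\abs{K_{R/2}(x,y)}^2=\frac{1-\Re\bigl(\theta(x)^2\overline{\theta(y)}{}^2e^{-iR(x-y)}\bigr)}{2\pi^2(x-y)^2}+o(1),
\]
uniformly on compact subsets of $\{xy(x-y)\ne0\}$. On each such subset the contribution of the oscillating term to \eqref{eq:HSnorm} tends to zero by the Riemann--Lebesgue lemma. Taking the supremum over the subsets, we get $e^{itf}\in\dot H_{1/2}(\R)$. Since $t\abs{f(x)-f(y)}\le2\abs{e^{itf(x)}-e^{itf(y)}}$, we have $f\in\dot H_{1/2}(\R)$. \qed

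\section{Proof of Theorem \ref{th:KS}}\label{sect:KS}
We use the smoothing inequality in the following form.

\begin{theorem}[{\cite[Section XVI.3, Lemma 2]{F}}]\label{th:feller}
Let $F$ be a distribution function with zero mean and characteristic function $\varphi$. Let $\tilde F$ be a function with a bounded derivative such that $F-\tilde F$ vanishes at $\pm\infty$. Assume that $\tilde\varphi(t)=\int e^{itx}\tilde F'(x)dx$ is continuously differentiable, with $\tilde\varphi(0)=1$ and $\tilde\varphi'(0)=0$. Then for all $T>0$
\[
\sup_x\abs{F(x)-\tilde F(x)}\le\frac1\pi\int_{-T}^T\frac{\abs{\varphi(t)-\tilde\varphi(t)}}{\abs t}dt+\frac{24}{\pi T}\sup_x\abs{\tilde F'(x)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:KS}]
Take $T=T_R$ from Lemma \ref{lm:tail}, applied with $\min(p,1)$ in place of $p$. We have $\varphi_R(t)=e^{-t^2/2}Q(itf_R)$. For large $R$ and $\abs t\le(\ln R)^{2/3}$, the bound \eqref{eq:eps} gives $L(itf_R)\le1$. So in this range Theorem \ref{th:Q} yields
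\begin{equation}\label{eq:dom}
\frac{\abs{\varphi_R(t)-e^{-t^2/2}}}{\abs t}\le C\eps(f_R)^2\abs te^{C\abs t-t^2/2},
\end{equation}
where $C$ depends on $f$. The right-hand side is integrable over $\R$. By Lemma \ref{lm:tail}, the rest of $[-T,T]$ contributes $O(R^{-3})$ to the integral in Theorem \ref{th:feller}. Hence $d_R(f)=O(\eps(f_R)^2+1/T_R)$, and \eqref{eq:eps} gives the second claim.

For the first claim put $\beta=\abs s^2\Lambda(f)^2/2$, and apply Theorem \ref{th:feller} with $T=R^3$ and
\[
\tilde F(x)=\FN(x)+\frac\beta{R^2}x\FN'(x),\qquad\tilde\varphi(t)=e^{-t^2/2}\Bigl(1+\frac{\beta t^2}{R^2}\Bigr).
\]
Theorem \ref{th:second}, applied to $itf$, shows that $R^2(\varphi_R(t)-\tilde\varphi(t))\to0$ for each $t$. By \eqref{eq:dom} and dominated convergence, the integral over $\abs t\le(\ln R)^{2/3}$ is $o(R^{-2})$. The other terms are $O(R^{-3})$, as before. The limit of $R^2d_R(f)$ follows from $\max_x\abs{x\FN'(x)}=1/\sqrt{2\pi e}$.

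For the third claim, consider the bounded quadratic forms $q_R(f)=\cE(f_R)-\sigma^2(f)$ on the real space $H_p(\R)$. Choose a real-valued $g\in C_c^\infty(\R)$ with $\sigma^2(g)=1$ and $\cE(g)\le1/2$. This is possible because shrinking the support by a dilation preserves $\sigma^2(g)$, while $\cE(g)\le\int g(x)^2K^s(x,x)dx$ tends to zero. Then
\[
\abs{q_R(g(R\,\cdot))}\ge1/2,\qquad\norm{g(R\,\cdot)}_{H_p}^2=O(R^{2p-1}).
\]
So the norms of the forms $R^{2p-1}(\ln R)q_R$ tend to infinity. By polarization and the uniform boundedness principle, there is a real-valued $f\in H_p(\R)$ with
\begin{equation}\label{eq:unbounded}
\limsup_{R\to\infty}R^{2p-1}(\ln R)\abs{q_R(f)}=\infty.
\end{equation}
Normalize it by $\sigma^2(f)=1$. By \eqref{eq:expmom} and Markov's inequality, $\abs{F_R(x)-\FN(x)}\le Ce^{-\abs x}$ uniformly in $R$. Since $q_R(f)$ is the difference of the second moments of $F_R$ and $\FN$, splitting the integral at $\abs x=4\ln R$ gives
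\[
\abs{q_R(f)}=2\,\abs[\Big]{\int_\R x\bigl(F_R(x)-\FN(x)\bigr)dx}\le32(\ln R)^2d_R(f)+O(R^{-3}).
\]
Together with \eqref{eq:unbounded}, this proves the third claim.
\end{proof}

\appendix
\section{Facts on trace ideals}
We denote by $\mathcal J_1$ and $\mathcal J_2$ the trace class and the Hilbert--Schmidt class; see \cite{Si} for the general theory. If $A,B\in\mathcal J_2$, then $\norm{AB}_{\mathcal J_1}\le\HS A\HS B$. For integral operators with matrix kernels,
\begin{equation}\label{eq:trHS}
\Tr AB=\Tr BA=\iint\operatorname{tr}\bigl(A(r,r')B(r',r)\bigr)drdr'.
\end{equation}
The singular values, in decreasing order, satisfy Mirsky's inequality
\begin{equation}\label{eq:mirsky}
\sum_j\abs{s_j(A)-s_j(B)}^2\le\HS{A-B}^2.
\end{equation}
If $A\ge0$ and $A-I\in\mathcal J_1$, then $\det A\le\exp\Tr(A-I)$. If $A(z)-I$ is differentiable in $\mathcal J_1$ and $A(z)$ is invertible, then $(\ln\det A)'=\Tr A^{-1}A'$. Finally, for bounded $A,B$ with $[A,B]\in\mathcal J_1$, Pincus' formula (see \cite{E}) states that
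\begin{equation}\label{eq:pincus}
\det\bigl(e^Ae^Be^{-A}e^{-B}\bigr)=e^{\Tr[A,B]}.
\end{equation}

\end{document}
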